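# Dimension-free isoperimetry for Gibbs measures on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou Dagher, Qiu, Zegarliński and Zhang proved $q$-spectral gap inequalities, $1<q\le 2$, for weakly coupled spins in a nilpotent Lie group, with the $\ell^q$ norm of the gradient. Under the same hypotheses on the potentials we obtain the smaller $\ell^2$ norm, and we include $q=1$. For the Kaplan norm they needed $q=2$ and $p>3$. We prove the optimal dimension-free isoperimetric inequality for the phase $\alpha N^p$, for every $C^2$ homogeneous norm $N$ on every step-two group. It holds in the sharp range $p\ge2$, with interactions of the same order as the phase. For the Carnot–Carathéodory distance we do the same on all Carnot groups.

## 1. Results

Let $\mathbb G$ be a Carnot group with identity $o$, Haar measure $dx$, homogeneous dimension $Q$, horizontal gradient $\nabla=(X_a)$ and Carnot–Carathéodory distance $d$. Write $d(x)=d(o,x)$. "Lipschitz" refers to $d$.

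Let $(\mathcal V,\mathcal E)$ be a countable graph with degrees at most $\Delta$, where $\Delta\geq 2$, and graph distance $|i-j|$. This covers finite-range pair interactions on $\mathbb Z^D$. We study Gibbs (DLR) measures $\nu$ on $\mathbb G^{\mathcal V}$ for the Hamiltonian
$$\sum_i\phi(x_i)+\beta\sum_{e=ij\in\mathcal E}V_e(x_i,x_j),\qquad\beta>0 .$$
Here $\phi$ is continuous, $\int e^{-\phi}<\infty$, and the $V_e$ are locally Lipschitz and of arbitrary sign.

A *test function* is a bounded Lipschitz function of finitely many spins. Put
$$|\nabla f|=\Big(\sum_i|\nabla_if|^2\Big)^{1/2}.$$
For a Borel set $A$ depending on finitely many spins, let $\nu^+(A)=\liminf_{\varepsilon\downarrow0}\nu(A^\varepsilon\setminus A)/\varepsilon$. The neighbourhood $A^\varepsilon$ is taken in the metric $(\sum_i d(x_i,y_i)^2)^{1/2}$. We consider, for all such $f$ and $A$,
$$\nu|f-\nu f|^q\le C\,\nu|\nabla f|^q,\tag{P$_q$}$$
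$$\nu^+(A)\ge c\,a\log^\theta(1/a),\qquad a=\min\{\nu(A),1-\nu(A)\}.\tag{I$_\theta$}$$
As usual, (P$_1$) implies (P$_q$) for every $q<\infty$.

### Best previous results

* On $\mathbb Z^D$ and for $1<q\le2$, [BQZZ, Theorem 4.1] derives from the hypotheses of Theorem 1 below the inequality
$$\nu|f-\nu f|^q\le C\sum_i\nu|\nabla_if|^q.\tag{1.1}$$
* For $\phi=\alpha N^p$, with $N$ the Kaplan norm on the Heisenberg group, [BQZZ] treats $q=2$ and $p>3$. The proof covers interactions of order at most $(p-1)/2$; see Section 8 about the wider printed statement. Inserting the later $U$-bound of [Q] gives (1.1) for $p>2$ and order at most $p/2$.
* For a *single* spin, Qiu [Q] proved (I$_{1/2-1/p}$) for $p\ge2$ and norms of Kaplan type.
* For $\phi=\alpha d^p$ on the Heisenberg group, log-Sobolev inequalities are known for quadratic interactions [IP]. They are also known for $(d(x)+d(y))^r$ with positive coupling and $r\le(p+2)/2$ [KP].
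* Cheeger's inequality with the $\ell^2$ gradient tensorises over products [BH]. Gaussian isoperimetry is known for certain Gibbs measures [Z], including a class on H-type groups [IKZ]. It cannot hold for smooth norms [HZ, Theorem 6.3].

### New results

**Theorem 1.** Let $q\in[1,2]$. Let $\zeta\ge1$ be continuous on $\mathbb G$ and tend to infinity at infinity. Suppose that, for all compactly supported Lipschitz $g$ and all $e$,
$$\int\zeta^q|g|^qe^{-\phi}\le C_0\int(|\nabla g|^q+|g|^q)e^{-\phi},\tag{C1}$$
$$|\nabla_xV_e(x,y)|+|\nabla_yV_e(x,y)|\le C_0(\zeta(x)+\zeta(y)).\tag{C2}$$
Then for small $\beta$ there is exactly one Gibbs measure with $\sup_i\nu(\zeta(x_i)^q)<\infty$, and it satisfies (P$_q$).

These are the conditions of [BQZZ], with $\zeta^q=1+\eta$. For $q=2$, (P$_q$) is (1.1). For $q<2$ it is stronger by an unbounded factor: for $f=n^{-1/2}\sum_{i\le n}u(x_i)$, the right side of (1.1) has order $n^{1-q/2}$, while that of (P$_q$) is bounded.

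**Theorem 2.** Let $\mathbb G$ be any Carnot group and $\phi=\alpha d^p$, with $\alpha>0$ and $p>1$. Suppose
$$|\nabla_xV_e|+|\nabla_yV_e|\le C_0(1+d(x)+d(y))^{p-1}.$$
Then for small $\beta$ there is exactly one Gibbs measure with $\sup_i\nu(d(x_i)^p)<\infty$. It satisfies (P$_1$), and (I$_\theta$) with $\theta=\min\{\frac12,1-\frac1p\}$. If $p\ge2$, it also satisfies the log-Sobolev inequality.

**Theorem 3.** Let $\mathbb G$ have step two, let $N$ be a homogeneous norm that is $C^2$ away from $o$, and let $\phi=\alpha N^p$ with $\alpha>0$ and $p\ge2$. Put $\Sigma=1+N(x)+N(y)$ and $\sigma=|\nabla (N^2)|$. Assume $|V_e|\le C_0\Sigma^p$ and the following bounds, together with their analogues in $y$:

* if $p>2$: $\ |\nabla_xV_e|\le C_0\Sigma^{p-1}$, and $|\nabla_x^2V_e|\le C_0\Sigma^pN(x)^{-2}$ on $\{N(x)>1\}$;
* if $p=2$: $\ |\nabla_xV_e|\le C_0(1+\sigma(x)+\sigma(y))$ and $|\nabla_x^2V_e|\le C_0$.

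Then for small $\beta$ there is exactly one Gibbs measure with $\sup_i\nu(N(x_i)^p)<\infty$. It satisfies (P$_1$), and (I$_\theta$) with $\theta=\frac12-\frac1p$.

A bound on $\nabla^2_xV$ means that $\nabla_xV(\cdot,y)$ is locally Lipschitz and the $X_aX_bV$ obey the bound a.e.

For $p>2$, Theorem 3 covers $\pm N(y^{-1}x)^p$. It also covers linear combinations of $N_1(x)^aN_2(y)^b$, where the $N_k$ are $C^2$ norms, $a,b\in\{0\}\cup[1,\infty)$ and $a+b\le p$. For the Kaplan norm it covers $\pm N(y^{-1}x)^2$ at $p=2$, since $\sigma$ is then comparable to the length of the horizontal coordinate.

Both exponents $\theta$ and the threshold $p\ge2$ are optimal (Section 8). The constants depend on the graph only through $\Delta$.

**Method.** We represent $\nu$ by random clusters, in the manner of Edwards and Sokal [ES]. The weak $U$-bounds of [BQZZ] let us remove the edges of a cluster one at a time. We then reveal the clusters successively and stop when the conditional mean of the gradient becomes large. This stopping produces the $\ell^2$ norm.

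We use two classical facts on Carnot groups. The first is the Poincaré inequality $\int_B|g-g_B|^q\le Cr^q\int_B|\nabla g|^q$ on balls of radius $r$, for $q\ge1$ [J, HK]. The second is the Sobolev inequality $\|g\|_{Q/(Q-1)}\le C\|\nabla g\|_1$ [VSC].

## 2. A criterion

Fix $q\in[1,2]$ and put
$$\gamma=\frac1{4\Delta^2},\qquad\delta=\Big(\frac{\gamma}{16\Delta^2}\Big)^2 .$$
Then $\sum_l\gamma^{|i-l|/2}\le2$. Throughout, $\beta$ is small, and constants $C,c$ do not depend on $\beta$, volumes, clusters or test functions.

Let $h\ge1$ be locally Lipschitz and $\eta\ge0$ be Borel on $\mathbb G$. Write $h_i=h(x_i)$ and $\eta_i=\eta(x_i)$. Assume:

**(H)** $|V_e(x,y)|\le\frac12(h(x)+h(y))$; $\ \int(1+\eta)e^{ch-\phi}<\infty$ for some $c>0$; and $\eta\ge8$ outside a compact set.

Define probability measures $\mu_i$ and edge weights $r_e\ge\delta$ by
$$d\mu_i\propto e^{-\phi-\beta\deg(i)h}dx,\qquad W_e=\beta(h_i+h_j-V_e),\qquad1+r_e=(1+\delta)e^{W_e}.$$
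Write $\mu_\Lambda=\bigotimes_{i\in\Lambda}\mu_i$, and $r_J=\prod_{e\in J}r_e$ for a set of edges $J$. For finite $\Lambda$ define the probability measure
$$\nu_\Lambda=Z_\Lambda^{-1}\prod_{e\subset\Lambda}(1+r_e)\,\mu_\Lambda .$$
It satisfies the DLR equation on every set whose neighbours all lie in $\Lambda$.

The main hypothesis concerns one spin.

**(U)** There is $C_U$ such that the following holds for all small $\beta$. Fix $i$, the neighbouring spins $x_j$, and a choice $\rho_e\in\{1,r_e,1+r_e\}$ for each $e\ni i$. Let $\tilde\mu=\prod_{e\ni i}\rho_e\,\mu_i$, and let $\sum'$ run over the neighbours $j$ for which $\rho_{ij}$ is $r_{ij}$ or $1+r_{ij}$. Then, for compactly supported Lipschitz $g$,
$$\tilde\mu(\eta|g|^q)\le C_U\,\tilde\mu|\nabla g|^q+\Big(1+\frac\gamma\Delta{\sum_j}'\eta_j\Big)\tilde\mu|g|^q .$$

By cutoffs and Fatou's lemma, this extends to bounded Lipschitz $g$. For isoperimetry, with $0\le\theta\le\frac12$, we add:

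**(E$_\theta$)** $q=1$, $\phi$ is locally Lipschitz, and
$$|\phi|+|\nabla\phi|+|\nabla h|\le Ch,\qquad|\nabla V_e|\le C(h_i+h_j),\qquad h^\theta\le C(1+\eta).$$

**Theorem 4.** Assume (H) and (U). For small $\beta$ there is exactly one Gibbs measure with $\sup_i\nu\eta_i<\infty$. It has $\sup_i\nu h_i<\infty$ and satisfies (P$_q$). Under (E$_\theta$) it satisfies (I$_\theta$), and also the log-Sobolev inequality if $\theta=\frac12$.

Sections 3–5 prove Theorem 4.

## 3. Clusters

We have $0\le W_e\le\frac32\beta(h_i+h_j)$. By dominated convergence, $\|r_e\|_{L^{4\Delta}(\mu)}\le2\delta$ for small $\beta$, uniformly in $e$. Split an edge set $J$ into $2\Delta$ matchings. Hölder's inequality and independence give
$$\|r_J\|_{L^2(\mu)}\le(2\delta)^{|J|}.\tag{3.1}$$

A *polymer* $K$ is a finite connected subgraph, possibly a single vertex. It has $|K|$ edges and $n=n(K)$ vertices, with $n-1\le|K|\le\Delta n$. We also write $K$ for its vertex set. At most $\Delta^{2k}$ polymers with $k$ edges contain a given vertex, since each is traced by a walk of length $2k$. Let $\pi_K$ be the probability measure proportional to $r_K\mu_K$.

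On pairs $(x,\omega)$, where $\omega$ is a set of edges in $\Lambda$, define
$$\mathbb P_\Lambda(dx,\omega)=Z_\Lambda^{-1}r_\omega(x)\mu_\Lambda(dx).$$
Its $x$-marginal is $\nu_\Lambda$. Given $x$, edges are present independently with probabilities $u_e=r_e/(1+r_e)$. A polymer $K$ is a cluster (connected component) of $\omega$ with probability
$$P_K=\mu_K(r_K)Z_{\Lambda\setminus K}/Z_\Lambda\le(2\delta)^{|K|}.$$
Given this event, $x_K$ has law $\pi_K$, and the rest is independent with law $\mathbb P_{\Lambda\setminus K}$.

In particular $Z_{\Lambda\setminus i}/Z_\Lambda=P_{\{i\}}\ge1-\sum_{k\ge1}(2\delta\Delta^2)^k\ge\frac12$. Hence, for $B\subset\Lambda$,
$$\mu_B\otimes\nu_{\Lambda\setminus B}\le2^{|B|}\nu_\Lambda,\qquad e^{-Cn}\le P_K\le(2\delta)^{|K|}.\tag{3.2}$$

Call a finite measure $\pi$ on $\mathbb G^\Lambda$, with $\Lambda$ finite or not, *admissible* if $\sup_i\pi\eta_i<\infty$ and its one-site conditional laws have the form in (U), with $\rho_e=1$ for $e\not\subset\Lambda$. By (H), $\nu_\Lambda$ and all the measures $r_J\mu_\Lambda$ are admissible.

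**Lemma 1** (after [BQZZ, Lemma 4.3])**.** For admissible $\pi$, $e\subset\Lambda$ and test functions $g$,
$$\pi(\eta_i|g|^q)\le2\pi|g|^q+2C_U\sum_l\gamma^{|i-l|}\pi|\nabla_lg|^q,\tag{3.3}$$
$$\pi(|g|^q;\,r_e>2\delta)\le\tfrac12\pi|g|^q+C_U\sum_l\gamma^{\operatorname{dist}(e,l)}\pi|\nabla_lg|^q.\tag{3.4}$$

*Proof.* By (U), the bounded sequence $Y_i=\pi(\eta_i|g|^q)$ satisfies
$$Y_i\le C_U\pi|\nabla_ig|^q+\pi|g|^q+\frac\gamma\Delta\sum_{j\sim i}Y_j .$$
The adjacency matrix divided by $\Delta$ is substochastic, and the $(i,l)$ entry of its $k$-th power vanishes for $k<|i-l|$. Iteration gives (3.3).

For small $\beta$, $r_e\le2\delta$ whenever both spins of $e=ij$ lie in the compact set of (H). Thus $1_{\{r_e>2\delta\}}\le(\eta_i+\eta_j)/8$, and (3.4) follows. ∎

For vertices $i,l$ of a polymer $K$ and a function $F$ on $\mathbb G^K$, set
$$b_i=\sum_{J:\ i\in J\subset K}\frac{(8\delta/\gamma)^{|J|}}{r_J},\qquad w_l=\sum_{i\in K}\gamma^{|i-l|}b_i\ge1,\qquad|DF|^2=\sum_{l\in K}w_l^2|\nabla_lF|^2,$$
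where $J$ runs over polymers. Taking $K$ to be the cluster of $i$, respectively $l$, makes $b_i$ and $w_l$ functions of $(x,\omega)$.

We have $\mathbb P(J\subset\omega\mid x)\le r_J$ and $r_J\ge\delta^{|J|}$. Minkowski's inequality therefore gives, **for every $x$**,
$$\mathbb E[b_i^2\mid x]^{1/2}\le\sum_{k\ge0}(8\Delta^2\sqrt\delta/\gamma)^k=2,\qquad\mathbb E[w_l^2\mid x]\le16.\tag{3.5}$$

**Lemma 2 (removing edges).** For $i\in K$ and test functions $F$ on $\mathbb G^K$,
$$\pi_K|F-\mu_KF|^q\le C\sum_{l\in K}\gamma^{|i-l|}\pi_K(b_i|\nabla_lF|^q),\tag{3.6}$$
$$\pi_K|F-\mu_KF|^q\le Cn^{-q/2}\,\pi_K|DF|^q.\tag{3.7}$$

*Proof.* Let $k=|K|$. Choose polymers $\{i\}=J_0\subset\dots\subset J_k=K$, where $J_s$ is $J_{s-1}$ with one edge $e_s$ added. Put $I_s=\mu_K(|F-\mu_KF|^q\,r_K/r_{J_s})$.

Split $I_{s-1}$ according to whether $r_{e_s}\le2\delta$, and apply (3.4) to $(r_K/r_{J_{s-1}})\mu_K$:
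$$I_{s-1}\le2\delta I_s+\tfrac12I_{s-1}+C_U\gamma^{-s}\sum_l\gamma^{|i-l|}\mu_K\big(|\nabla_lF|^qr_K/r_{J_{s-1}}\big).$$
Hence
$$I_0\le(4\delta)^kI_k+C\sum_{s<k}(4\delta/\gamma)^s\sum_l\gamma^{|i-l|}\mu_K\big(|\nabla_lF|^qr_K/r_{J_s}\big).$$

Each $\mu_l$ satisfies a $q$-Poincaré inequality with a uniform constant. Indeed, take a ball outside which $\eta\ge8$. By (U) with all $\rho_e=1$, the integral of $|g|^q$ outside the ball is at most $\frac18\mu_l|g|^q+C\mu_l|\nabla g|^q$. If $g$ has Haar mean zero on the ball, the integral inside is at most $C\mu_l|\nabla g|^q$.

Since $\|F-\mu_KF\|_{L^q(\mu_K)}\le\sum_l\|F-\mu_lF\|_{L^q(\mu_K)}$ and $n\le2^k$, we get
$$I_k\le C(2/\gamma)^k\sum_l\gamma^{|i-l|}\mu_K|\nabla_lF|^q.$$
This proves (3.6).

Averaging over $i\in K$ gives the bound $Cn^{-1}\sum_l\pi_K(w_l|\nabla_lF|^q)$. Now use $w_l\le w_l^q$ and the concavity of $t^{q/2}$ to get (3.7). ∎

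For a test function $f$ on $\mathbb G^\Lambda$ put
$$m=\nu_\Lambda f,\qquad F_K=\nu_{\Lambda\setminus K}f,\qquad m_K=\pi_KF_K,$$
$$c_B=(\mu_B\otimes\nu_{\Lambda\setminus B})f,\qquad\Gamma_i^q=\sum_l\gamma^{|i-l|}\nu_\Lambda|\nabla_lf|^q.$$
Thus $F_K$ is a function of $x_K$, and $c_K=\mu_KF_K$.

**Lemma 3.** There is $C_1$ such that $|c_{\{i\}}-m|\le C_1\Gamma_i$, and $|c_K-m|\le3C_1(2/\gamma)^{|K|}\Gamma_i$ for every polymer $K\ni i$ in $\Lambda$.

*Proof.* By Jensen's inequality, (3.6) and (3.5),
$$\sum_{K\ni i}P_K|m_K-c_K|\le C\Big(\sum_l\gamma^{|i-l|}\mathbb E\,[b_i|\nabla_lf|^q]\Big)^{1/q}\le\tfrac12C_1\Gamma_i .$$
This defines $C_1$. We prove the first claim by induction on $|\Lambda|$; the case of one site is trivial.

List the vertices of $K$ as $i=j_0,\dots,j_{n-1}$. For $t\ge1$ let $B=\{j_0,\dots,j_{t-1}\}$, and apply the induction hypothesis to $\mu_Bf$ on $\Lambda\setminus B$. With (3.2), it gives
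$$|c_{B\cup\{j_t\}}-c_B|\le C_12^t\Gamma_{j_t}\le C_12^t\gamma^{-|K|}\Gamma_i .$$
So $|c_K-c_{\{i\}}|\le2C_1(2/\gamma)^{|K|}\Gamma_i$. As $m=\sum_{K\ni i}P_Km_K$,
$$|m-c_{\{i\}}|\le\tfrac12C_1\Gamma_i+2C_1\Gamma_i\sum_{k\ge1}(4\delta\Delta^2/\gamma)^k\le C_1\Gamma_i .$$
Both claims follow. ∎

## 4. The entropy of one cluster

We consider test functions with values in $[1,e^L]$, in two regimes:

* **(a)** $q\in[1,2]$, $L=1$ and $\theta=0$;
* **(b)** (E$_\theta$) holds and $L\ge1$ is arbitrary.

Constants do not depend on $L$. Put $\lambda=L^\theta$, $\ \Phi(t)=t\log t-t+1$, and
$$\Psi(t,v)=Lt\min\Big\{\Big(\frac v{\lambda t}\Big)^2,\Big(\frac v{\lambda t}\Big)^q\Big\}.$$
Write $\operatorname{Ent}_\pi F=\pi(F\log(F/\pi F))$. In this section $\pi=\pi_K$.

**Lemma 4.** Assume (E$_\theta$). If $g\ge0$ is a test function and $\pi(g>0)=e^{-\ell}\le\frac12$, then $\ell^\theta\,\pi g\le C\pi|Dg|$.

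*Proof.* Since $\mu_Kg\le2\pi|g-\mu_Kg|$, (3.7) gives
$$\sqrt n\,\pi g\le C\pi|Dg|.\tag{4.1}$$

Let $H=\sum_{l\in K}h_l\ge n$ and $v=(h_l^\theta)_{l\in K}$. As $2\theta\le1$, the Euclidean norm of $v$ satisfies $|v|\ge H^\theta$. Also $|\nabla_l(v_j/|v|)|\le Cv_j/|v|$. Applying (3.3) to $gv_j/|v|$ yields
$$\pi\Big(g\frac{v_j^2}{|v|}\Big)\le C\pi\Big(g\frac{v_j}{|v|}\Big)+C\sum_l\gamma^{|j-l|}\pi\Big(|\nabla_lg|\frac{v_j}{|v|}\Big).$$
The matrix $(\gamma^{|j-l|})$ has norm at most $2$ on $\ell^2$. Summing over $j$ and using (4.1),
$$\pi(gH^\theta)\le C\sqrt n\,\pi g+C\pi|\nabla g|\le C\pi|Dg|.\tag{4.2}$$

Next we use the Sobolev inequality, as in [HZ, IKZ]. For a probability density $u$ on $\mathbb G$,
$$\int u\log_+u\le Q\int u^{1+1/Q}\le Q\|u\|_{Q/(Q-1)}\le C\int|\nabla u|.$$
Apply this to the successive conditional densities of a density $u$ on $\mathbb G^K$. The result is $\int u\log u\le C\sum_l\int|\nabla_lu|$.

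Write $d\pi=e^{-U}dx$. By (E$_\theta$), (3.1) and $r_e\ge\delta$, we have $|U|+\sum_l|\nabla_lU|\le CH$. Taking $u\propto Fe^{-U}$ gives, for test functions $F\ge0$,
$$\operatorname{Ent}_\pi F\le C_2\,\pi\Big(\sum_l|\nabla_lF|+FH\Big).\tag{4.3}$$

Let $\varepsilon=1/(8C_2)$ and $\chi=\min\{1,(2-H/(\varepsilon\ell))_+\}$, so that $\sum_l|\nabla_l\chi|\le C$.

If $\pi(g\chi)\le\frac12\pi g$, then $\pi(gH^\theta)\ge\frac12(\varepsilon\ell)^\theta\pi g$, and (4.2) finishes the proof.

Otherwise $\chi\not\equiv0$, so $n\le2\varepsilon\ell$. Jensen's inequality gives $\operatorname{Ent}_\pi(g\chi)\ge\ell\,\pi(g\chi)$. Then (4.3) gives
$$\tfrac12\ell\,\pi g\le C\sqrt n\,\pi|\nabla g|+C\pi g+\tfrac14\ell\,\pi g .$$
With (4.1) we get $\sqrt\ell\,\pi g\le C\pi|Dg|$. This suffices, since $\ell\ge\log2$. ∎

**Lemma 5.** In both regimes, if $1\le F\le e^L$, then $\operatorname{Ent}_\pi F\le C\pi\Psi(F,|DF|)$.

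*Proof.* We first show
$$\operatorname{Var}_\pi F\le C\pi\min\{|DF|^2,|DF|^q\}\qquad\text{if }0\le F\le4.\tag{4.4}$$
Choose $s\in[0,4]$ so that $\operatorname{sgn}(F-s)|F-s|^{2/q}$ has $\mu_K$-mean zero. By (3.7),
$$\pi(F-s)^2\le C\pi(|F-s|^{2-q}|DF|^q).$$
For $0\le a\le4$ we have $a^{2-q}v^q\le\varepsilon a^2+C_\varepsilon\min\{v^2,v^q\}$; consider the cases $v\le\varepsilon a$ and $v>\varepsilon a$. This proves (4.4), and with it regime (a), where $\operatorname{Ent}_\pi F\le\operatorname{Var}_\pi F$.

In regime (b), use homogeneity to normalise $\pi F=1$. We still have $F\le e^L$. Let $\tilde F=\min\{F,4\}$ and $R=\pi(F\log F;F\ge4)$. Since $(1-\pi\tilde F)^2\le\pi(F-4)_+\le R$, (4.4) gives
$$\operatorname{Ent}_\pi F=\pi\Phi(F)\le\pi(\tilde F-1)^2+R\le C\pi\Psi(F,|DF|)+2R.$$

For $k\ge1$, the function $g_k=\min\{(F-2^k)_+,2^k\}$ has $\pi(g_k>0)\le2^{-k}$. By Lemma 4,
$$R\le C\sum_kk\,\pi g_k\le C\sum_kk^{1-\theta}\pi|Dg_k|\le C\pi(|DF|\log^{1-\theta}F;\,F>2).$$
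Distinguish whether or not $|DF|\le\varepsilon F\log^\theta F$. On $\{F>2\}$ this gives, for $\varepsilon\le1$,
$$|DF|\log^{1-\theta}F\le\varepsilon F\log F+\varepsilon^{-1}\Psi(F,|DF|).$$
There $F\log F\le C\Phi(F)$, so the first term is absorbed for small $\varepsilon$. ∎

**Lemma 6.** In both regimes, if $1\le f\le e^L$ and $i\in\Lambda$, then
$$\sum_{K\ni i}P_K\,\pi_K\Big(F_K\log\frac{F_K}m\Big)\le C\sum_{K\ni i}P_K\,\pi_K\Psi(F_K,|DF_K|)+C\frac{\Gamma_i^2}m.$$

*Proof.* The left side equals $\sum P_K[\operatorname{Ent}_{\pi_K}F_K+m\Phi(m_K/m)]$. Lemma 5 handles the entropies.

We have $\Phi(t)\le C(1+\log_+t)(\sqrt t-1)^2$ and $m_K/m\le\min\{e^L,1/P_K\}$. By (3.2),
$$m\Phi(m_K/m)\le C\min\{L,n\}(\sqrt{m_K}-\sqrt{c_K})^2+Cn\frac{(c_K-m)^2}m.$$
By Lemma 3, the last terms contribute at most
$$C\frac{\Gamma_i^2}m\sum_k(k+1)(8\delta\Delta^2/\gamma^2)^k\le C\frac{\Gamma_i^2}m .$$

For the first term put $x=|m_K-c_K|$ and $y=(\pi_K|DF_K|^q)^{1/q}$. Then $(\sqrt{m_K}-\sqrt{c_K})^2\le\min\{x^2/m_K,x\}$, and $x\le Cn^{-1/2}y$ by (3.7).

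In regime (a) the first term is thus at most $C\min\{1,y^2\}$. With $Y=\pi_K\min\{|DF_K|^2,|DF_K|^q\}$ we have $y^q\le Y^{q/2}+Y$. So $\min\{1,y^2\}\le4Y\le C\pi_K\Psi(F_K,|DF_K|)$.

In regime (b) it is at most $C\min\{y^2/m_K,\sqrt L\,y\}\le C\Psi(m_K,y)$. Here $\Psi(t,v)$ is within a factor $2$ of the convex function $L^{1-\theta}v^2/(\lambda t+v)$, so Jensen's inequality completes the proof. ∎

## 5. The stopped martingale

**Proposition 7.** In both regimes, for finite $\Lambda$ and test functions $1\le f\le e^L$,
$$\operatorname{Ent}_{\nu_\Lambda}f\le CL\lambda^{-q}\,\nu_\Lambda(f^{1-q}|\nabla f|^q).\tag{5.1}$$

*Proof.* Work under $\mathbb P_\Lambda$ and order $\Lambda$. At step $k$, take the first unrevealed vertex $i_k$, and reveal its cluster $K_k$ and the spins on it. Let $(\mathcal F_k)$ be the resulting filtration and $\kappa$ the number of steps. Given $\mathcal F_{k-1}$, the unrevealed part $\Lambda'$ has law $\mathbb P_{\Lambda'}$. So Lemma 6 applies at every step.

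Define the following functions of $x$, with $0/0=0$:
$$S=f^{1-q}|\nabla f|^q,\qquad T_l=S\,\frac{|\nabla_lf|^2}{|\nabla f|^2}.$$
Thus $\sum_lT_l=S$. Let $f_k=\mathbb E[f|\mathcal F_k]$ and $S_k=\mathbb E[S|\mathcal F_k]$. Let $\tau$ be the first $k\ge0$ with $S_k>\lambda^qf_k$, and $\tau=\infty$ if there is none. Then
$$\operatorname{Ent}f=\mathbb E\sum_{1\le k\le\tau\wedge\kappa}f_k\log\frac{f_k}{f_{k-1}}+\mathbb E\Big[f\log\frac f{f_\tau};\tau<\infty\Big].$$

The last term is at most $L\,\mathbb E[f_\tau;\tau<\infty]\le L\lambda^{-q}\mathbb ES$. The event $\{k\le\tau\wedge\kappa\}$ belongs to $\mathcal F_{k-1}$, so Lemma 6 bounds the first term by
$$C\,\mathbb E\sum_{1\le k\le\tau\wedge\kappa}\Big(\Psi(f_k,|Df_k|)+\frac{\Gamma_{(k)}^2}{f_{k-1}}\Big).\tag{5.2}$$
Here $D$ acts on the spins of $K_k$, and $\Gamma_{(k)}^q=\sum_l\gamma^{|i_k-l|}\mathbb E[|\nabla_lf|^q|\mathcal F_{k-1}]$.

For $k\le\kappa$ put
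$$t_k=\mathbb E\Big[\sum_{l\in K_k}w_l^2T_l\,\Big|\,\mathcal F_k\Big],\qquad t_k'=\sum_l\gamma^{|i_k-l|}\mathbb E[T_l|\mathcal F_{k-1}].$$
The clusters partition $\Lambda$, and the $i_k$ are distinct and predictable. By (3.5),
$$\mathbb E\sum_kt_k=\sum_l\mathbb E[w_l^2T_l]\le16\,\mathbb ES,\qquad\mathbb E\sum_kt'_k\le2\,\mathbb ES.\tag{5.3}$$

*The first summand of (5.2).* For $l\in K_k$ the weight $w_l$ is $\mathcal F_k$-measurable, and
$$\Big(\sum_{l\in K_k}w_l^2|\nabla_lf|^2\Big)^{1/2}=f^{1-1/q}S^{1/q-1/2}\Big(\sum_{l\in K_k}w_l^2T_l\Big)^{1/2}.$$
The three exponents are nonnegative and sum to $1$. By Jensen's and Hölder's inequalities,
$$\frac{|Df_k|}{\lambda f_k}\le\Big(\frac{S_k}{\lambda^qf_k}\Big)^{1/q-1/2}\Big(\frac{t_k}{\lambda^qf_k}\Big)^{1/2}.$$
If $k<\tau$, the first factor is at most $1$, and we use the square in the definition of $\Psi$. If $k=\tau$, we use the $q$-th power and $a^{1-q/2}b^{q/2}\le a+b$. In both cases
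$$\Psi(f_k,|Df_k|)\le L\lambda^{-q}\big(t_k+S_k1_{\{k=\tau\}}\big).$$

*The second summand.* In both regimes $f^{q-1}\le3$, so $|\nabla_lf|^q\le3S^{1-q/2}T_l^{q/2}$. Hölder's inequality gives $\Gamma_{(k)}^2\le CS_{k-1}^{2/q-1}t_k'$. For $k\le\tau$ we have $S_{k-1}\le\lambda^qf_{k-1}$. As $f_{k-1}\ge1$ and $\lambda^2\le L$,
$$\Gamma_{(k)}^2/f_{k-1}\le C\lambda^{2-q}t_k'\le CL\lambda^{-q}t_k'.$$

Now (5.3) and $\mathbb E[S_\tau;\tau<\infty]\le\mathbb ES$ give (5.1). ∎

If $\theta=\frac12$ in regime (b), we may also use (5.2) without stopping. Then $\Psi(t,v)\le v^2/t$. Redefine $T_l=|\nabla_lf|^2/f$ and $S=\sum_l T_l$. By Cauchy–Schwarz, the two summands are at most $t_k$ and $2t_k'$. So (5.3) gives
$$\operatorname{Ent}_{\nu_\Lambda}f\le C\nu_\Lambda(|\nabla f|^2/f),\tag{5.4}$$
independently of $L$. By homogeneity this applies to $f=g^2+\varepsilon$, and it yields the log-Sobolev inequality.

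### Proof of Theorem 4

*Existence.* Let $f$ be a test function of the spins in a finite set $B\subset\Lambda$. For $i\in\Lambda\setminus B$, Lemma 3 gives
$$|\nu_\Lambda f-\nu_{\Lambda\setminus i}f|\le C_f\gamma^{\operatorname{dist}(i,B)/2}.$$
This is summable in $i$, so $\nu_\Lambda f$ converges as $\Lambda\uparrow\mathcal V$.

For $u\ge0$ depending on $x_B$, decompose $\nu_\Lambda u$ according to the edge set $J$ of the clusters meeting $B$. By (3.1),
$$\nu_\Lambda u\le\sum_J\mu_\Lambda(ur_J)\le\Big(\sum_{k\geq 0}(2\delta\Delta^2)^k\Big)^{|B|}\|u\|_{L^2(\mu_B)}\le2^{|B|}\|u\|_{L^2(\mu_B)}.$$
The marginal densities therefore converge weakly in $L^2(\mu_B)$. The limits are consistent and define a measure $\nu$, with convergence on all bounded measurable local functions.

Hence $\nu$ is a Gibbs measure, and (5.1) and (5.4) pass to $\nu$. Also $\nu\eta_i\le2$ by (3.3), and $\nu h_i\le2\|h\|_{L^2(\mu_i)}\le C$.

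*Uniqueness.* A Gibbs measure $\nu'$ with $\sup_i\nu'\eta_i<\infty$ is admissible. So is $u_J\nu'$, where $u_J=\prod_{e\in J}u_e$ and $J$ is finite. For $e\in J$, (3.4) with $g=1$ gives
$$\nu'(u_J)\le2\delta\,\nu'(u_{J\setminus e})+\tfrac12\nu'(u_J).$$
Thus $\nu'(u_J)\le(4\delta)^{|J|}$. Given $x\sim\nu'$, insert edges independently with probabilities $u_e$. Since $4\delta\Delta<1$, all clusters are a.s. finite.

Let $\Lambda^*$ be the union of the clusters contained in a finite set $\Lambda$. The event $\{\Lambda^*=\Lambda'\}$ is the absence of all edges leaving $\Lambda'$, intersected with an event about edges not meeting $\Lambda'$. Each absent edge contributes the factor $(1+r_e)^{-1}$. By the DLR equation, the conditional law of $x_{\Lambda'}$ on this event is $\nu_{\Lambda'}$. As $\Lambda\uparrow\mathcal V$ we have $\Lambda^*\uparrow\mathcal V$ a.s., and so $\nu'=\nu$.

*Inequality (P$_q$).* Regime (a) with $f=1+g$ gives $\operatorname{Var}_\nu g\le C\nu|\nabla g|^q$ for $0\le g\le1$. We apply Maz'ya's truncation. If $f$ has median $0$, take $g=\min\{1,(2^{-k}f-1)_+\}$ for $k\in\mathbb Z$. Since $\operatorname{Var}g\ge\nu(g=0)\nu(g=1)$,
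$$2^{kq}\nu(f\ge2^{k+1})\le C\nu(|\nabla f|^q;\,2^k<f<2^{k+1}).$$
Sum over $k$ and repeat for $-f$.

*Inequality (I$_\theta$).* We may assume $a>0$ and $\nu^+(A)<\infty$, so that $\nu(\bar A)=\nu(A)$. Let $g=(1-\operatorname{dist}(\cdot,A)/\varepsilon)_+$ if $\nu(A)\le\frac12$, and one minus this function otherwise. Apply regime (b) with $f=1+g/a$ and $L=\log(1+1/a)\ge1$. Letting $\varepsilon\to0$,
$$(1+a)L-2\log2\le CL^{1-\theta}\nu^+(A)/a.$$
The left side is at least $cL$ for $0<a\le\frac12$. ∎

## 6. Proofs of Theorems 1 and 2

The measure in (U) is proportional to $e^{-\phi-\psi}dx$, where
$$\psi=\beta\deg(i)h-\sum_{e\ni i}\log\rho_e .$$
Since $r_e\ge\max\{\delta,W_e\}$, the first two derivatives of $\log\rho_e$ with respect to $W_e$ are bounded by $C$ and $C/W_e$. Thus, wherever the right sides are defined,
$$|\nabla_i\log\rho_e|\le C|\nabla_iW_e|,\qquad|\nabla_i^2\log\rho_e|\le C|\nabla_i^2W_e|+C|\nabla_iW_e|^2/W_e.\tag{6.1}$$

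### Proof of Theorem 1

Subtract constants so that $V_e(o,o)=0$. Let $\mathsf a(x)$ be the Agmon distance, that is, the infimum of $\int\zeta\,ds$ over horizontal curves from $x$ to $o$. Then $\mathsf a\ge d$ and $|\nabla\mathsf a|\le\zeta$. We claim that
$$|V_e(x,y)|\le C(\mathsf a(x)+\mathsf a(y)).\tag{6.2}$$

The bound in (C2) is continuous, so by mollification it holds along every horizontal curve. Move $x$ and $y$ to $o$ along nearly optimal curves, one point at a time, starting with the point that has the larger value of $\zeta$. Switch points when the moving value of $\zeta$ falls to half the resting value. When one point reaches $o$, move the other all the way.

Each switch halves the resting value and $\zeta\ge1$, so there are finitely many switches. At all times the resting value is at most $\max\{2,\zeta(o)\}$ times the moving value. Integrating (C2) gives (6.2).

Take $h=1+2C\mathsf a$, with $C$ from (6.2), and $\eta=\zeta^q/(2C_0)$. Inequality (C1) extends to bounded Lipschitz functions. Apply it to $g=e^{c\min\{h,k\}/q}$. For small $c$ the gradient term is absorbed, leaving
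$$\int\zeta^qg^qe^{-\phi}\le2C_0\int g^qe^{-\phi}\le\tfrac12\int\zeta^qg^qe^{-\phi}+2C_0\int_{\{\zeta^q\le4C_0\}}e^{ch-\phi}.$$
Letting $k\to\infty$ proves (H).

By (6.1), $|\nabla\psi|\le C\beta(\zeta+\sum'\zeta(x_j))$. Applying (C1) to $ge^{-\psi/q}$ gives
$$\tilde\mu(\zeta^q|g|^q)\le2C_0\tilde\mu|\nabla g|^q+C_0\tilde\mu|g|^q+C\beta^q\tilde\mu\Big(\big(\zeta^q+{\sum}'\zeta(x_j)^q\big)|g|^q\Big).$$
When $C\beta^q\le\gamma/(2\Delta)$, this implies (U). Theorem 4 applies. ∎

### Proof of Theorem 2

We prove (C1) with $q=1$ and $\zeta=1+d^{p-1}$. It is proved in [HZ] under an upper bound on the sub-Laplacian of $d$; the argument below needs none.

Let $g\ge0$, fix an integer $k$, and put $\varrho(x)=d(x)^{1-p}$. For $d(x)\ge R=R(k)$, take points $x=y_0,\dots,y_k$ at spacing $\varrho(x)$ on a geodesic from $x$ to $o$. Put
$$B_j=B(y_j,2\varrho(x))\subset B^*=B(x,(k+2)\varrho(x)).$$
For large $R$ we have $\varrho/\varrho(x)\in[\frac12,2]$ on $B^*$. We also have $|\phi-\phi(x)+\alpha pj|\le C$ on $B_j$, with $C$ independent of $k$.

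Consecutive balls share a ball of radius $\varrho(x)$. The Poincaré inequality therefore gives
$$\int_{B_0}g\le\int_{B_k}g+C\varrho(x)\sum_j\int_{B_j}|\nabla g|.$$
Multiplying by $e^{-\phi(x)}/\varrho(x)$,
$$\int_{B_0}d^{p-1}ge^{-\phi}\le Ce^{-\alpha pk}\int_{B^*}d^{p-1}ge^{-\phi}+Ck\int_{B^*}|\nabla g|e^{-\phi}.$$

Integrate over $\{d(x)\ge R\}$ against $\varrho(x)^{-Q}dx$. In this measure, the set of $x$ with $y\in B^*$ has mass at most $Ck^Q$. If $d(y)\ge R+1$, the set of $x$ with $y\in B_0$ has mass at least $c$. Hence
$$\int_{\{d\ge R+1\}}d^{p-1}ge^{-\phi}\le Ck^Qe^{-\alpha pk}\int d^{p-1}ge^{-\phi}+Ck^{Q+1}\int|\nabla g|e^{-\phi}.$$
A large $k$ gives (C1).

The proof of Theorem 1 now gives (H) and (U). Here $\mathsf a=d+d^p/p$, so $h\asymp1+d^p$ and $\eta\asymp1+d^{p-1}\le Ch$. Thus (E$_\theta$) holds for the stated $\theta$, and Theorem 4 applies. ∎

## 7. Proof of Theorem 3

Here an interaction of order $p$ is too large to be absorbed by a $U$-bound for $\phi$. Instead we prove a $U$-bound for the perturbed potential directly, using a commutator. Put $M=N^{(p-2)/2}$.

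**Lemma 8.** There are $\varepsilon_0>0$ and $R_0,C_3\ge1$ with the following property. Let $R\ge R_0$ and $U=\phi+\psi$, where $\psi$ is continuous and $|\nabla^k\psi|\le\varepsilon_0N^{p-k}$ on $\{N>R\}$ for $k=1,2$. Then, for compactly supported Lipschitz $g\ge0$,
$$\int_{\{N\ge3R\}}Mg\,e^{-U}\le C_3\int\big(|\nabla g|+g/R\big)e^{-U}.$$

*Proof.* All integrals are against $e^{-U}dx$. After multiplying by a cutoff with gradient at most $C/R$, it suffices to prove $\int Mg\le C\int|\nabla g|$ for $g$ supported in $\{N>R\}$. There $M\ge1$, $|\nabla M|\le CM/N$ and $|\nabla^2U|\le CM^2$.

*Large horizontal gradient.* The field $Y=\nabla U/(M^2+|\nabla U|^2)^{1/2}$ satisfies
$$|Y|\le1,\qquad|\operatorname{div}Y|\le CM,\qquad Y\cdot\nabla U\ge|\nabla U|-M.$$
Integration by parts gives
$$\int g|\nabla U|\le\int|\nabla g|+C\int Mg.\tag{7.1}$$
For $T\ge1$ let $E=\{|\nabla U|\ge TM\}$. Then
$$\int_EMg\le\int|\nabla g|+\frac CT\int Mg.\tag{7.2}$$

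*Small horizontal gradient.* Put $U_{ab}=X_aX_bU-X_bX_aU$. For compactly supported Lipschitz $u$, integration by parts gives
$$\int u\,U_{ab}=\int(X_bu\,X_aU-X_au\,X_bU),\tag{7.3}$$
because the terms $u\,X_aU\,X_bU$ cancel.

Use exponential coordinates $(w,z)$. The generator of dilations is
$$\sum_aw_aX_a+\sum_{a,b}\ell_{ab}(z)[X_a,X_b],$$
with linear functions $\ell_{ab}$. It maps $\phi$ to $p\phi$. Since $|w|\le CN$ and $|\ell_{ab}|\le CN^2$, for small $\varepsilon_0$ we get
$$cN^p\le w\cdot\nabla U+\sum_{a,b}\ell_{ab}U_{ab}.\tag{7.4}$$

Let $\chi=\min\{1,(2-|\nabla U|/(TM))_+\}$. Then $\chi=1$ outside $E$, and $|\nabla U|\le2TM$ on the support of $\chi$. Also $|\nabla\chi|\le C(M/T+1/N)1_E$. The functions $s_{ab}=\ell_{ab}/(N^2M)$ satisfy $|s_{ab}|\le C/M$ and $|\nabla s_{ab}|\le C/(MN)$.

Multiply (7.4) by $g\chi/(N^2M)$, integrate, and use (7.3) with $u=g\chi s_{ab}$:
$$\int Mg\chi\le CT\int|\nabla g|+CT\int\frac gN+C\int_EMg.$$
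Combining this with (7.2),
$$\int Mg\le CT\int|\nabla g|+C\Big(\frac1T+\frac TR\Big)\int Mg .$$
Choose $T$ large, and then $R_0$ large. ∎

Take $h=C(1+N^p)$, with $C$ so large that the first condition of (H) holds. Then $W_e\ge c\beta\Sigma^p$. We verify (U) with $q=1$; it suffices to treat $g\ge0$.

**The case $p>2$.** Choose $\varkappa>0$ with $(3\varkappa)^{(p-2)/2}=\gamma/\Delta$. Let $R$ be the largest of $R_0$ and the numbers $\varkappa N(x_j)$, with $j$ as in $\sum'$.

On $\{N>R\}$ we have $\Sigma\le CN$. By (6.1), $|\nabla^k\psi|\le C\beta N^{p-k}$ there, for $k=1,2$. For small $\beta$, Lemma 8 gives
$$\tilde\mu(Mg)\le C_3\tilde\mu|\nabla g|+\big(C_3+(3R)^{(p-2)/2}\big)\tilde\mu g\le C_3\tilde\mu|\nabla g|+\Big(C_4+\frac\gamma\Delta{\sum}'M(x_j)\Big)\tilde\mu g,$$
where $C_4=C_3+(3R_0)^{(p-2)/2}$. This is (U) with $\eta=M/C_4$.

**The case $p=2$.** Let $s=\sum'\sigma(x_j)$. Since $\sigma\le CN$, (6.1) gives, on all of $\mathbb G$,
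$$|\nabla\psi|\le C\beta(1+\sigma+s),\qquad|\nabla^2\psi|\le C\beta .$$
So (7.1) holds with $M=1$ and no restriction on the support. As $|\nabla\phi|=\alpha\sigma$, for small $\beta$ it yields
$$\tilde\mu(\sigma g)\le C_5\,\tilde\mu|\nabla g|+C_5(1+\beta s)\,\tilde\mu g.$$

Fix $R\ge R_0$. If $s\le R$, Lemma 8 applies. If $s>R$, then trivially $\tilde\mu g\le(s/R)\tilde\mu g$. In either case
$$\tilde\mu(g;N\ge3R)\le C_3\,\tilde\mu|\nabla g|+\frac{C_3+s}R\,\tilde\mu g.$$

Put $\eta=8\cdot1_{\{N\ge3R\}}+\sigma/(2C_5)$. Then $s\le2C_5\sum'\eta_j$, and
$$\tilde\mu(\eta g)\le C\tilde\mu|\nabla g|+\Big(\frac12+\frac{8C_3}R+\Big(\frac\beta2+\frac8R\Big)s\Big)\tilde\mu g.$$
For $R$ large and $\beta$ small, this is (U).

In both cases (H) and (E$_\theta$) hold with $\theta=\frac12-\frac1p$, and $\eta\le Ch$. Theorem 4 applies. ∎

## 8. Sharpness

**The exponent in Theorem 2.** Take $V_e=0$. The sets $\{d(x_i)>t\}$ show that $\theta\le1-1/p$. For $\frac12<\theta<1$, (I$_\theta$) would give tails $\exp(-ct^{1/(1-\theta)})$ for all $1$-Lipschitz functions. On an infinite graph this contradicts the central limit theorem.

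**The exponent and threshold in Theorem 3.** Again take $V_e=0$. The obstruction is the one used in [HZ, Theorem 6.3]. Since $w\cdot\nabla N(w,0)=N(w,0)>0$, the map $\nabla N$ has degree one on the unit sphere of the first layer. That sphere is contractible in $\mathbb G\setminus\{o\}$. Hence $\nabla N$ vanishes at some point with $N=1$.

Dilate this point by a large factor $t$, and put $r=t^{1-p/2}$. On the ball of radius $2r$ about it, $|\nabla^2\phi|\le Ct^{p-2}$, so $\phi$ has bounded oscillation. The event $A$ that $x_i$ lies in the concentric ball of radius $r$ satisfies
$$\nu^+(A)\le C\nu(A)/r,\qquad\log(1/\nu(A))\sim\alpha t^p .$$
Thus $\theta\le\frac12-\frac1p$. If $p<2$, then $r\to\infty$, and tent functions on these balls violate every (P$_q$).

**The second-derivative hypothesis in Theorem 3 cannot be omitted.** On the Heisenberg group let $N$ be the Kaplan norm and $\tilde N=N+|w|$. This is a homogeneous norm with bounded horizontal gradient. On $\mathbb Z^D$ take $V_e=\tilde N(x)^p+\tilde N(y)^p$ with $p>2$. Then $\nu$ is the product measure with one-site potential $U=\alpha N^p+2D\beta\tilde N^p$.

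On the slab $|z-t^2|\le t^{2-p}$, the function $U(0,z)$ has bounded oscillation. Moreover $U(w,z)-U(0,z)$ is at least $ct^{p-1}|w|$, and at most $Ct^{p-1}|w|$ when $|w|\le1$, with constants depending on $\beta$.

A bump function $f(z)$ adapted to the slab has $|\nabla f|\le Ct^{p-2}|w|$. Therefore $\nu|\nabla f|^q\le Ct^{-q}\nu|f|^q$, while $\nu(f\ne0)\to0$. No (P$_q$) holds, for any $\beta>0$.

This interaction is allowed by the wording of Theorem 5.3 in the 2022 version of [BQZZ], so that statement needs a restriction. Theorem 3 shows that, for the phase $\alpha N^p$, it is enough to require the norms to be $C^2$.
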